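\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\B{{\mathfrak B}^2}
\newcommand\CC{\mathcal C}
\newcommand\KK{\mathcal K}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\ind{\mathbf 1}
\renewcommand\Re{\operatorname{Re}}
\let\phi=\varphi

\title{\bf Compactness on the Bergman space and the component of the compact composition operators on the Hardy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We identify the connected component of the compact operators in the set of composition operators on the Hardy space $H^2$, for the operator norm. A composition operator belongs to it if and only if it is compact on the Bergman space and is not an isolated point. When the symbol is not an extreme point of the unit ball of $H^\infty$, compactness on the Bergman space is the only condition, and it gives a continuous path to an operator of rank one. For non-extreme symbols we also compute the distance to the component, up to an absolute constant.
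\medskip

\noindent{\bf MSC 2020} primary: 47B33; secondary: 30H10; 30H20
\smallskip

\noindent{\bf Key-words} Aleksandrov--Clark measure; angular derivative; Bergman space; composition operator; connected component; Hardy space

\section{Introduction}

An analytic self-map $\phi$ of the unit disk $\D$ defines a bounded operator $C_\phi f=f\circ\phi$ both on the Hardy space $H^2$ and on the Bergman space $\B$, and the second operator is the smaller one. Compactness on $H^2$ implies compactness on $\B$ (\cite{MS}). Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza (\cite{LLQR}) proved that, if $\phi(0)=0$, the singular numbers on $\B$ are log-subordinate to those on $H^2$. They also proved that, for finitely valent symbols, membership in the Schatten classes passes in both directions, with a change of exponent. No such converse holds in general: an inner function which vanishes at $0$ and has no finite angular derivative gives a compact operator on $\B$ and an isometry on $H^2$. So what does compactness on $\B$ say about the operator on $H^2$?

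The answer is topological. Let $\CC$ be the set of composition operators on $H^2$, with the operator norm distance. Berkson (\cite{Berkson}) showed that $C_\phi$ is isolated in $\CC$ when $|\phi|=1$ on a subset of the circle of positive measure. Shapiro and Sundberg (\cite{SS}) showed that only extreme points of the unit ball of $H^\infty$ can give isolated operators, and that the compact composition operators all lie in one component $\KK$. They asked whether $\KK$ contains anything else. This was the main special case of their conjecture on the components of $\CC$, whose general form was disproved in \cite{Bourdon} and \cite{MT}.

By a theorem of MacCluer (\cite{MacCluer}), every operator of $\KK$ is compact on $\B$. Gallardo-Guti\'errez, Gonz\'alez, Nieminen and Saksman (\cite{GGNS}) then found non-compact operators in $\KK$, with symbols of a special form, and posed the problem of determining this component. Later Choe, Choi, Koo and Park (\cite{CCKP2}) showed that no non-compact operator can be reached from the compact ones by a path made of finitely many segments of symbols.
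\smallskip

We prove here that MacCluer's condition is also sufficient, with the one unavoidable exception:
\begin{center}
\emph{$C_\phi\in\KK$ if and only if $C_\phi$ is compact on $\B$ and is not isolated in $\CC$.}
\end{center}
The precise statements are in Section~\ref{sec:main}.

In Section~\ref{sec:nonextreme} we treat the symbols which are not extreme points. We construct an explicit path, and we estimate the distance to $\KK$. The idea of sweeping the circle with a moving point, near which the operator is small, comes from \cite{GGNS}. There the symbols map $\D$ into a horodisk, and the path is obtained by truncating the Aleksandrov--Clark measure at the point of contact. For a general symbol all these measures must be truncated at the same time. We do this by multiplying the symbol by $1-G$, where $G$ is a sum of functions which are positive on an arc and negligible outside it.

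For extreme points such functions $G$ need not exist. In Section~\ref{sec:extreme} we show that a non-isolated operator is a limit of operators with non-extreme symbols, by moving the boundary values along hyperbolic geodesics. This ends the proof. Section~\ref{sec:examples} contains two explicit tests and two examples.

\section{Notation and background}

\subsection{Spaces and symbols}

We write $m$ for the normalized Lebesgue measure on $\T=\partial\D$, $dA$ for the normalized area measure on $\D$, and $P(z,\zeta)=(1-|z|^2)/|\zeta-z|^2$ for the Poisson kernel. The Bergman space $\B$ consists of the analytic functions in $L^2(dA)$. Functions of $H^2$ are identified with their boundary values, and $\|\cdot\|_2$ is the norm of $L^2(m)$. The operator norm $\|\cdot\|$ and the essential norm $\|\cdot\|_e$ always refer to $H^2$. The letter $C$ alone denotes an absolute constant, which may change from line to line.

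A \emph{symbol} is an analytic map $\phi\colon\D\to\D$, possibly constant. It is \emph{non-extreme} if:
\[
\int_\T\log(1-|\phi|)\,dm>-\infty\,.
\]
This means that $\phi$ is not an extreme point of the unit ball of $H^\infty$ (\cite[Theorem~7.9]{Duren}), and it implies that $|\phi|<1$ almost everywhere on $\T$.

We define $\KK$ as the component in $\CC$ of the rank one operator $C_0\colon f\mapsto f(0)$. It is closed, and it contains all the compact composition operators (\cite{SS}). A \emph{path} is always a norm-continuous path in $\CC$.

\subsection{Angular derivatives and Aleksandrov--Clark measures}

For a symbol $\phi$, let:
\[
E(\phi)=\Big\{\zeta\in\T\,;\ \liminf_{z\to\zeta}\frac{1-|\phi(z)|}{1-|z|}<\infty\Big\}\,.
\]
By the Julia--Carath\'eodory theorem (\cite[Chapter~4]{Shapiro}), this is the set where $\phi$ has a finite angular derivative $\phi'(\zeta)$, and at such a point $(1-|\phi(r\zeta)|)/(1-r)\to|\phi'(\zeta)|$ as $r\to1$.

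For $\alpha\in\T$, the Aleksandrov--Clark measure $\sigma_{\phi,\alpha}$ is the positive measure on $\T$ whose Poisson integral is $P(\phi(z),\alpha)$. Its singular part is denoted $\sigma^s_{\phi,\alpha}$. We use three known facts.

\begin{itemize}
\item[(F1)] $C_\phi$ is compact on $\B$ if and only if $E(\phi)=\emptyset$ (\cite[Theorem~3.5]{MS}).

\item[(F2)] If $\zeta\in E(\phi)$, then $\|C_\phi-C_\psi\|_e^2\ge1/|\phi'(\zeta)|$, unless $\zeta\in E(\psi)$, $\psi(\zeta)=\phi(\zeta)$ and $\psi'(\zeta)=\phi'(\zeta)$ (\cite{MacCluer}; see \cite[Section~3]{GGNS}).

\item[(F3)] The absolutely continuous part of $\sigma_{\phi,\alpha}$ has density $(1-|\phi|^2)/|\alpha-\phi|^2$. The singular part is carried by the set where $\phi$ has radial limit $\alpha$. The atoms are the points $\zeta\in E(\phi)$ with $\phi(\zeta)=\alpha$, and their masses are $1/|\phi'(\zeta)|$ (\cite[Chapter~9]{CMR}).
\end{itemize}

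\subsection{Reproducing kernels}

Let $k_w(z)=\sqrt{1-|w|^2}/(1-\bar wz)$, for $w\in\D$. We use Carleson's embedding theorem in the following form (\cite{Garnett}): for every positive measure $\nu$ on $\D$,
\begin{equation}\label{carleson}
\int|f|^2\,d\nu\le C\,\|f\|_2^2\,\sup_{w\in\D}\int|k_w|^2\,d\nu\,,\qquad f\in H^2.
\end{equation}

For two symbols we set $\Delta_w(\phi,\psi)=\|(C_\phi-C_\psi)(zk_w)\|_2$, that is:
\begin{equation}\label{Delta}
\Delta_w(\phi,\psi)^2=\int_\T\frac{(1-|w|^2)\,|\phi-\psi|^2}{|1-\bar w\phi|^2\,|1-\bar w\psi|^2}\,dm\,,
\end{equation}
and $\Delta(\phi,\psi)=\sup_w\Delta_w(\phi,\psi)$. The unit vectors $zk_w$ tend weakly to $0$ as $|w|\to1$, so:
\begin{equation}\label{trivial}
\Delta(\phi,\psi)\le\|C_\phi-C_\psi\|\,,\qquad\limsup_{|w|\to1}\Delta_w(\phi,\psi)\le\|C_\phi-C_\psi\|_e\,.
\end{equation}
We also have $\|k_w\circ\phi-k_w\circ\psi\|_2=|w|\,\Delta_w(\phi,\psi)$. Hence, for every Borel set $O\subseteq\T$:
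\begin{equation}\label{minimum}
\|\ind_O\,k_w\circ\phi\|_2\le\big\|\ind_O\min(|k_w\circ\phi|,|k_w\circ\psi|)\big\|_2+\Delta(\phi,\psi)\,.
\end{equation}

The next lemma goes back to Cima and Matheson (\cite{CM}).

\begin{lemma}\label{cluster}
If $w_n\to\alpha\in\T$, every weak$^*$ cluster point of the bounded sequence of measures $|k_{w_n}\circ\phi|^2\,m$ is at most $\sigma^s_{\phi,\alpha}$. If the approach is radial, the sequence converges to $\sigma^s_{\phi,\alpha}$.
\end{lemma}

\begin{proof}
We have:
\[
\Re\frac{1+\bar w_n\phi}{1-\bar w_n\phi}=|k_{w_n}\circ\phi|^2+\frac{|w_n|^2(1-|\phi|^2)}{|1-\bar w_n\phi|^2}\,.
\]
The positive measures whose densities are the left-hand sides converge weak$^*$ to $\sigma_{\phi,\alpha}$, because their Poisson integrals converge to $P(\phi(z),\alpha)$. The last term tends almost everywhere to the density of $\sigma_{\phi,\alpha}$, so Fatou's lemma gives the first assertion. For $w_n=r_n\alpha$ this term is at most that density, and dominated convergence gives the second one.
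\end{proof}

\section{Main results}\label{sec:main}

\begin{theorem}\label{main}
For any symbol $\phi$, the following conditions are equivalent:
\begin{itemize}
\setlength\itemsep{0em}
\item[$1)$] $C_\phi\in\KK$;
\item[$2)$] $C_\phi$ is compact on $\B$ and is not isolated in $\CC$;
\item[$3)$] $C_\phi$ is compact on $\B$ and $\inf_{\psi\ne\phi}\|C_\phi-C_\psi\|_e=0$;
\item[$4)$] $E(\phi)=\emptyset$ and $\inf_{\psi\ne\phi}\limsup_{|w|\to1}\Delta_w(\phi,\psi)=0$;
\item[$5)$] $\|C_{\phi_n}-C_\phi\|\to0$ for some non-extreme symbols $\phi_n$ with $E(\phi_n)=\emptyset$.
\end{itemize}
If $\phi$ is non-extreme, they hold if and only if $C_\phi$ is compact on $\B$, and then a path joins $C_\phi$ to $C_0$.
\end{theorem}

Thus an operator which is compact on $\B$ is either in $\KK$ or at a positive distance from all the other composition operators, even modulo the compact operators.

\begin{corollary}
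The component of $C_0$ for the topology of the essential norm is also $\KK$.
\end{corollary}

\begin{proof}
This component contains $\KK$, since the topology is coarser. It has no isolated point, and by (F2) its members satisfy $E(\phi)=\emptyset$ (see the proof of $1)\Rightarrow2)$ in Section~\ref{sec:end}). So they satisfy $3)$.
\end{proof}

The path comes from a more general statement. For non-extreme symbols, only the behavior near the angular derivatives matters.

\begin{theorem}\label{paths}
Let $\phi$ and $\psi$ be non-extreme symbols, and let $U\subseteq\T$ be an open set, possibly empty, which contains the closure of $E(\phi)\cup E(\psi)$. Assume that, for some constant $M$:
\[
|\phi-\psi|\le M\min(1-|\phi|,1-|\psi|)\qquad\text{a.e. on }U.
\]
Then a path joins $C_\phi$ to $C_\psi$.
\end{theorem}

For $U=\T$ the segment from $\phi$ to $\psi$ does the job, as is well known (see \cite{MT}, \cite{KM}). The point is that no relation between $\phi$ and $\psi$ is assumed outside $U$.

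Finally, for a non-extreme symbol $\phi$, let:
\[
d(\phi)=\inf_{O}\ \sup_{w\in\D}\|\ind_O\,k_w\circ\phi\|_2\,,
\]
where $O$ runs over the open subsets of $\T$ which contain $E(\phi)$.

\begin{theorem}\label{distance}
Let $\phi$ be a non-extreme symbol.
\begin{itemize}
\setlength\itemsep{0em}
\item[$a)$] For every symbol $\psi$ with $E(\psi)=\emptyset$, we have $\|C_\phi-C_\psi\|\ge d(\phi)$.
\item[$b)$] For every $\eps>0$, there is a non-extreme symbol $\psi$ with $E(\psi)=\emptyset$ and $\|C_\phi-C_\psi\|\le C\,d(\phi)+\eps$.
\end{itemize}
Consequently $d(\phi)\le{\rm dist}\,(C_\phi,\KK)\le C\,d(\phi)$.
\end{theorem}

\section{Non-extreme symbols}\label{sec:nonextreme}

\subsection{Two local estimates}

The following estimates are $H^2$ versions of those used in \cite{GGNS}.

\begin{lemma}\label{local}
Let $\phi$ and $\psi$ be symbols with $|\phi|<1$ a.e. on $\T$, and let $f\in H^2$ with $\|f\|_2\le1$.
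\begin{itemize}
\item[$a)$] If $I$ is an arc with center $\xi$ and $m(I)=h<1$, then:
\[
\int_I|f\circ\phi|^2\,dm\le\frac{C\,h}{1-|\phi((1-h)\xi)|}\,.
\]
\item[$b)$] If $|\psi-\phi|\le\eps\,(1-|\phi|)$ a.e. on a Borel set $X\subseteq\T$, with $\eps\le1/4$, then:
\[
\int_X|f\circ\psi-f\circ\phi|^2\,dm\le\frac{C\,\eps^2}{1-|\phi(0)|}\,.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $H$ be the Poisson integral of $|f|^2$, so that $|f(a)|^2\le H(a)\le2/(1-|a|)$ for $a\in\D$.

$a)$ Let $z=(1-h)\xi$. Since $H\circ\phi$ is a harmonic majorant of $|f\circ\phi|^2$, we have $\int_\T|f\circ\phi|^2P(z,\cdot)\,dm\le H(\phi(z))$. It remains to note that $P(z,\cdot)\ge1/\big((1+\pi)^2h\big)$ on $I$.

$b)$ By Harnack's inequality, $|f|^2\le3H(a)$ on the disk with center $a$ and radius $(1-|a|)/2$. Cauchy's estimate then gives $|f(b)-f(a)|^2\le48\,\eps^2H(a)$ for $|b-a|\le\eps(1-|a|)$. Finally $\int_\T H\circ\phi\,dm\le H(\phi(0))$, by Fatou's lemma.
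\end{proof}

\subsection{Damping functions}

In this subsection $\omega\colon\T\to[0,1]$ is measurable. We call $\xi\in\T$ a \emph{good point} for $\omega$ if:
\[
\int_\T\frac{|\log\omega(\zeta)|}{|\zeta-\xi|^{1/2}}\,dm(\zeta)<\infty\,.
\]
If $\log\omega\in L^1(m)$, almost every point is good, by Fubini's theorem.

\begin{lemma}\label{bump}
Let $J$ be an open arc whose endpoints are two distinct good points. There is $G_J\in H^\infty$, with $\|G_J\|_\infty\le1$, which is continuous and strictly positive on $J$ and satisfies $|G_J|=\omega$ a.e. on $\T\setminus J$.
\end{lemma}

\begin{proof}
Let $\xi_1,\xi_2$ be the endpoints. Take a M\"obius map $R$ from $\D$ onto the upper half-plane with $R(J)=(0,\infty)$, and set $g=(\sqrt R-1)/(\sqrt R+1)$. Then $g$ maps $\D$ conformally onto the upper half-disk, $J$ onto $(-1,1)$, and $\T\setminus J$ onto the upper half-circle. It extends conformally across $\T\setminus\{\xi_1,\xi_2\}$, and $|g'(\zeta)|=O(|\zeta-\xi_j|^{-1/2})$ near $\xi_j$.

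Let $W=\omega\circ g^{-1}$ on the upper half-circle, and extend it to $\T$ by $W(\bar\zeta)=W(\zeta)$. Since $\xi_1$ and $\xi_2$ are good, $\log W$ is integrable. The outer function
\[
F(z)=\exp\int_\T\frac{\zeta+z}{\zeta-z}\,\log W(\zeta)\,dm(\zeta)
\]
is bounded by $1$, and it is positive on $(-1,1)$ by symmetry. We take $G_J=F\circ g$.
\end{proof}

\begin{definition}
A function $G\in H^\infty$ is \emph{$\omega$-damping}, with \emph{main part} $p\colon\T\to[0,1/4]$, if $|G-p|\le\omega/4$ a.e. on $\T$.
\end{definition}

For instance, take arcs $J_k$ as in Lemma~\ref{bump} and numbers $c_k\ge0$ with $\sum c_k\le1/4$. Then:
\begin{equation}\label{sums}
G=\sum_kc_kG_{J_k}\quad\text{is $\omega$-damping, with main part}\quad p=\sum_kc_k\ind_{J_k}G_{J_k}\,.
\end{equation}
This $p$ is lower semicontinuous, and it is positive exactly on the union of the arcs $J_k$ with $c_k>0$. So it has a positive lower bound on each compact subset of that union.

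\begin{lemma}\label{damping}
Let $\phi$ be a symbol with $1-|\phi|\ge\omega$ a.e., and let $G$ be $\omega$-damping, with main part $p$. Then $\psi=\phi\,(1-G)$ is a symbol, and:
\begin{align}
1-|\psi|&\ge\tfrac12(1-|\phi|)&&\text{on }\D\,,\label{inside}\\
1-|\psi|&\ge p+\tfrac12(1-|\phi|)\ge|\phi-\psi|&&\text{a.e. on }\T\,.\label{boundary}
\end{align}
In particular $E(\psi)\subseteq E(\phi)$, and $\psi$ is non-extreme if $\phi$ is.
\end{lemma}

\begin{proof}
Let $a=1-|\phi|$ on $\T$. For $s=1,2$, we have $|\phi(1-sG)|\le(1-a)(1-sp)+sa/4$. Since $p\le1/4$, this gives:
\[
1-|\phi(1-sG)|\ge sp+(1-s/2)\,a\,.
\]
The case $s=1$, together with $|\phi-\psi|\le|G|\le p+a/4$, is \eqref{boundary}. The case $s=2$ shows that $\|\phi(1-2G)\|_\infty\le1$. As $\psi$ is the midpoint of $\phi$ and $\phi(1-2G)$, we get \eqref{inside}.
\end{proof}

\subsection{Construction of the path}

\begin{proposition}\label{sweep}
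Assume that $\log\omega\in L^1(m)$, and let $\Gamma=\{\e^{it}\,;\ x\le t\le y\}$, with $0<y-x<2\pi$. There is an $\omega$-damping function $G$, whose main part is lower semicontinuous and positive in the interior of $\Gamma$, with the following property. For every symbol $\phi$ such that $1-|\phi|\ge\omega$ a.e. and $E(\phi)\cap\Gamma=\emptyset$, a path joins $C_\phi$ to $C_{\phi(1-G)}$.
\end{proposition}

\begin{proof}
We identify $\Gamma$ with $[x,y]$. Choose a countable dense set of good points in $(x,y)$, and let $J_k=(x_k,y_k)$, $k\ge1$, be all the subarcs of $\Gamma$ with endpoints in this set. For $x\le t\le y$, we put:
\[
c_k(t)=\frac{(t-y_k)^+}{8\pi\,2^k}\,,\qquad G_t=\sum_kc_k(t)\,G_{J_k}\,,\qquad\phi_t=\phi\,(1-G_t)\,.
\]
By \eqref{sums}, $G_t$ is $\omega$-damping, and its main part $p_t$ is positive exactly on $(x,t)$. We have $G_x=0$ and $\sum_k|c_k(s)-c_k(t)|\le|s-t|$. We take $G=G_y$, and we must show that $t\mapsto C_{\phi_t}$ is continuous.

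Fix $t\in[x,y]$ and $0<h<1$. Let $I$ be the union of the two open arcs of measure $h$ centered at $\e^{ix}$ and $\e^{it}$. Let $s\in[x,y]$ with $|s-t|<\pi h$. We cut $\T$ into three parts.

\smallskip
$\bullet$ The set $(x,t)\setminus I$ is compact, so $p_t\ge\eta$ on it, for some $\eta>0$ which does not depend on $s$. By \eqref{boundary}, we have there:
\[
|\phi_s-\phi_t|\le|s-t|\le\eta^{-1}|s-t|\,(1-|\phi_t|)\,.
\]

$\bullet$ A point outside $(x,t)\cup I$ is not in $(x,\max(s,t))$. So it belongs to no arc $J_k$ with $c_k(s)\ne c_k(t)$. Almost everywhere on this second part we thus have:
\[
|\phi_s-\phi_t|\le|s-t|\,\omega\le2\,|s-t|\,(1-|\phi_t|)\,.
\]

$\bullet$ On $I$, we apply Lemma~\ref{local}~$a)$ to $\phi_s$ and to $\phi_t$, and we use \eqref{inside}.
\smallskip

By Lemma~\ref{local}~$b)$, the contribution of the first two parts to $\|f\circ\phi_s-f\circ\phi_t\|_2^2$ tends to $0$ as $s\to t$, uniformly for $\|f\|_2\le1$. Therefore:
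\[
\limsup_{s\to t}\|C_{\phi_s}-C_{\phi_t}\|^2\le\frac{C\,h}{1-|\phi((1-h)\e^{ix})|}+\frac{C\,h}{1-|\phi((1-h)\e^{it})|}\,.
\]
Neither $\e^{ix}$ nor $\e^{it}$ is in $E(\phi)$, so the right-hand side tends to $0$ with $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{paths}]
Let $\omega=\min(1-|\phi|,1-|\psi|)$; then $\log\omega\in L^1(m)$. Cover the compact set $\T\setminus U$ by the interiors of proper closed arcs $\Gamma_1,\dots,\Gamma_n$ which do not meet $E(\phi)\cup E(\psi)$. Let $G^{(j)}$, with main part $p^{(j)}$, be given by Proposition~\ref{sweep} for the arc $\Gamma_j$ and the function $2^{1-j}\omega$. Set $u_0=1$ and $u_j=u_{j-1}(1-G^{(j)})$.

By induction, Lemma~\ref{damping} shows that $\phi u_j$ is a symbol, that $1-|\phi u_j|\ge2^{-j}(1-|\phi|)$, and that $E(\phi u_j)\subseteq E(\phi)$. So Proposition~\ref{sweep} applies at each step, and a path joins $C_\phi$ to $C_{\phi u_n}$. In the same way a path joins $C_\psi$ to $C_{\psi u_n}$.

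By \eqref{boundary}, both $1-|\phi u_n|$ and $1-|\psi u_n|$ are a.e. at least:
\[
v=2^{-n}\max\big(\omega,p^{(1)},\dots,p^{(n)}\big)\,.
\]
The function $v$ has a positive lower bound on $\T\setminus U$, and $|\phi-\psi|\le M\omega$ on $U$. Since $u_n$ is bounded, we get $|\phi u_n-\psi u_n|\le M'v$ a.e. on $\T$, for some constant $M'$. The symbols $\chi_t=(1-t)\phi u_n+t\psi u_n$, $0\le t\le1$, therefore satisfy $|\chi_s-\chi_t|\le M'|s-t|\,(1-|\chi_t|)$ a.e. By Lemma~\ref{local}~$b)$, they give a path from $C_{\phi u_n}$ to $C_{\psi u_n}$.
\end{proof}

\subsection{Removing the angular derivatives}

\begin{proof}[Proof of Theorem~\ref{distance}]
$a)$ The set $E(\phi)$ is the union of the closed sets:
\[
E_N=\{\zeta\in\T\,;\ 1-|\phi(r\zeta)|\le N(1-r)\ \text{ for }0\le r<1\}\,,\qquad N=1,2,\dots
\]
They have measure zero, since $|\phi|<1$ a.e. Let $\mu_w=\min(|k_w\circ\phi|,|k_w\circ\psi|)$. We claim that, for all $N$ and $\eta>0$, there is an open set $O\supseteq E_N$ such that:
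\begin{equation}\label{claim}
\sup_{w\in\D}\int_O\mu_w^2\,dm\le\eta\,.
\end{equation}

If not, let $O_n$ be the open $1/n$-neighborhood of $E_N$, and choose $w_n$ so that $\nu_n=\ind_{O_n}\mu_{w_n}^2\,m$ has mass $>\eta$. Since $m(O_n)\to0$ and $|k_w|^2\le2/(1-|w|)$, we have $|w_n|\to1$. Passing to a subsequence, we may assume that $w_n\to\alpha\in\T$ and that $\nu_n\to\nu$ weak$^*$. The measure $\nu$ is non-zero and is carried by $E_N$. By Lemma~\ref{cluster}:
\[
\nu\le\sigma^s_{\phi,\alpha}\qquad\text{and}\qquad\nu\le\sigma^s_{\psi,\alpha}\,.
\]
By the first inequality and (F3), $\nu$ is carried by $\{\zeta\in E_N\,;\ \phi(\zeta)=\alpha\}$. This set consists of atoms of $\sigma_{\phi,\alpha}$, so it is countable, and $\nu$ has an atom. By the second inequality, $\sigma_{\psi,\alpha}$ has an atom too. This contradicts $E(\psi)=\emptyset$ and proves the claim.

Now fix $\eps>0$, apply \eqref{claim} to each $E_N$ with $\eta=2^{-N}\eps^2$, and let $O$ be the union of the open sets obtained. Then $O\supseteq E(\phi)$ and $\|\ind_O\,\mu_w\|_2\le\eps$ for all $w$. By \eqref{minimum} and \eqref{trivial}, $d(\phi)\le\eps+\|C_\phi-C_\psi\|$.
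\smallskip

$b)$ Let $O\supseteq E(\phi)$ be open, and let $\omega=1-|\phi|$. Write $O$ as a countable union of open arcs $J_k$, $k\ge1$, with good endpoints. For $0<\delta\le1/4$, set:
\[
G=\delta\sum_k2^{-k}G_{J_k}\,,\qquad\psi=\phi\,(1-G)\,.
\]
By Lemma~\ref{damping}, $\psi$ is non-extreme and $E(\psi)\subseteq O$. By \eqref{sums} and \eqref{boundary}, each $\zeta\in O$ has a neighborhood in $\T$ on which $|\psi|$ is essentially bounded by a constant $<1$. The Poisson formula gives $\limsup_{z\to\zeta}|\psi(z)|<1$, so $\zeta\notin E(\psi)$. Hence $E(\psi)=\emptyset$.

Outside $O$ we have $|\psi-\phi|\le\delta(1-|\phi|)$, and Lemma~\ref{local}~$b)$ applies. Moreover \eqref{boundary} gives $|\phi-\psi|\le|1-\bar w\psi|$, whence $|k_w\circ\psi|\le2\,|k_w\circ\phi|$. Applying \eqref{carleson} to the images of $\ind_O\,m$ by $\phi$ and by $\psi$, we obtain:
\[
\|C_\phi-C_\psi\|\le C\sup_w\|\ind_O\,k_w\circ\phi\|_2+\frac{C\,\delta}{\sqrt{1-|\phi(0)|}}\,.
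\]
A suitable choice of $O$ and $\delta$ gives $b)$.
\smallskip

The symbols of the operators of $\KK$ have no finite angular derivative, by (F2). The symbol $\psi$ of $b)$ has $C_\psi\in\KK$, by Theorem~\ref{paths} applied to $\psi$ and $0$ with $U=\emptyset$. The last assertion follows.
\end{proof}

\noindent{\bf Remark.} If $\phi$ is non-extreme and $E(\phi)$ is closed, then:
\[
d(\phi)^2=\sup_{\alpha\in\T}\sigma^s_{\phi,\alpha}\big(E(\phi)\big)=\sup_{\alpha\in\T}\ \sum_{\zeta\in E(\phi),\ \phi(\zeta)=\alpha}\frac1{|\phi'(\zeta)|}\,.
\]
The inequality $\ge$ comes from the radial case of Lemma~\ref{cluster}. For the other one, repeat the compactness argument used for \eqref{claim}, with $E(\phi)$ and $|k_w\circ\phi|$ in place of $E_N$ and $\mu_w$. Compare with the formula $\|C_\phi\|_e^2=\sup_\alpha\sigma^s_{\phi,\alpha}(\T)$ of \cite{CM}: the distance to the compact operators involves the whole singular parts, whereas the distance to $\KK$ involves here only their atoms.

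\section{Extreme symbols}\label{sec:extreme}

\subsection{Testing the norm of a difference on kernels}

Choe, Choi, Koo and Park (\cite{CCKP}; see also \cite{LS}) proved that the essential norm of $C_\phi-C_\psi$ can be tested on kernels. We need a uniform estimate of the norm. Any positive exponent is enough for us, and this allows a short proof.

\begin{proposition}\label{testing}
If $|\phi(0)|,|\psi(0)|\le r<1$, then $\|C_\phi-C_\psi\|\le K_r\,\Delta(\phi,\psi)^{1/5}$, where $K_r$ depends only on $r$.
\end{proposition}

\begin{proof}
Let $T=C_\phi-C_\psi$ and $\Delta=\Delta(\phi,\psi)$. We use the measures $dA_1=(1-|z|^2)\,dA$ and $d\lambda=(1-|z|^2)^{-2}\,dA$. Taylor coefficients show that, for $f\in H^2$:
\begin{equation}\label{LP}
\int_\D|f'|^2\,dA_1\le\|f\|_2^2\le|f(0)|^2+2\int_\D|f'|^2\,dA_1\,.
\end{equation}
Let $\|f\|_2\le1$. We have $|\phi(0)-\psi(0)|\le\min(2,\Delta_0(\phi,\psi))\le2\Delta^{1/5}$. So $|Tf(0)|$ satisfies the required bound, and it remains to estimate $\int|(Tf)'|^2\,dA_1$.

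Let $e_w$ be a primitive of $a\mapsto(1-|w|^2)^{3/2}(1-\bar wa)^{-3}$. Then:
\[
e_w(a)-e_w(b)=\frac{(1-|w|^2)^{3/2}\,(a-b)}{2(1-\bar wa)(1-\bar wb)}\,\Big(\frac1{1-\bar wa}+\frac1{1-\bar wb}\Big)\,,
\]
so that $\|Te_w\|_2\le2\Delta$. Let also:
\[
q(w,a)=\frac{(1-|w|^2)(1-|a|^2)}{|1-\bar wa|^2}\,.
\]
We have $|e_w'(a)|^2=q(w,a)^3(1-|a|^2)^{-3}$. By the M\"obius invariance of $\lambda$, the integral $\int q^{4/3}\,d\lambda$, in either variable, equals $3$.

The reproducing formula of the weighted Bergman space of $dA_1$ reads $f'(a)=2\int c(w)\,e_w'(a)\,d\lambda(w)$, where $c(w)=(1-|w|^2)^{3/2}f'(w)$ and $\int|c|^2\,d\lambda\le1$. Hence $(Tf)'=2\int c(w)\,(Te_w)'\,d\lambda(w)$. Set:
\[
Q_w(z)=q(w,\phi(z))^{4/3}+q(w,\psi(z))^{4/3}\,,
\]
so that $\int Q_w(z)\,d\lambda(w)=6$. The Cauchy--Schwarz inequality in $w$, followed by H\"older's inequality in $z$ and \eqref{LP}, gives:
\begin{align*}
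\int_\D|(Tf)'|^2\,dA_1&\le24\,\sup_w\int_\D|(Te_w)'|^2\,Q_w^{-1}\,dA_1\\
&\le24\,(2\Delta)^{2/5}\,\sup_w\Big(\int_\D|(Te_w)'|^2\,Q_w^{-5/4}\,dA_1\Big)^{4/5}.
\end{align*}
The last integral is at most $2B_w(\phi)+2B_w(\psi)$, where:
\[
B_w(\phi)=\int_\D\frac{q(w,\phi)^{4/3}}{(1-|\phi|^2)^3}\,|\phi'|^2\,dA_1
\le2\int_\D\frac{q(w,a)^{4/3}}{(1-|a|^2)^3}\,\log\Big|\frac{1-\bar a\phi(0)}{a-\phi(0)}\Big|\,dA(a)\,.
\]
Here we used $1-|z|^2\le2\log(1/|z|)$, the change of variable $a=\phi(z)$, and Littlewood's inequality for the Nevanlinna counting function (\cite[Chapter~10]{Shapiro}). On the disk $|a|\le(1+r)/2$, we use $q\le1$ and the integrability of the logarithm. Outside this disk, the logarithm is at most $1-|a|^2$ times a constant depending on $r$, and we use $\int q^{4/3}\,d\lambda=3$. So $B_w(\phi)$, and likewise $B_w(\psi)$, is bounded in terms of $r$ only.
\end{proof}

\subsection{Moving along hyperbolic geodesics}

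The midpoint of two distinct symbols $\phi$ and $\psi$ is non-extreme. However, replacing $\psi$ by this midpoint can make the integrand of \eqref{Delta} much larger, because a chord may run very close to $\T$. The points $c$ of the next lemma lie instead on the hyperbolic geodesic from $a$ to $b$.

\begin{lemma}\label{geodesic}
Let $a\ne b$ be in $\overline\D$, let $\kappa$ be a positive multiple of $1-a\bar b$, and let $c=(a+\kappa b)/(1+\kappa)$. Then, for every $w\in\D$:
\[
1-|c|^2\ge\frac{2\,|\kappa|}{(1+|\kappa|)^2}\,|a-b|\qquad\text{and}\qquad\frac{|a-c|}{|1-\bar wc|}\le\frac{|a-b|}{|1-\bar wb|}\,.
\]
\end{lemma}

\begin{proof}
Note that $\Re\kappa>0$. We have:
\[
|1+\kappa|^2(1-|c|^2)=1-|a|^2+|\kappa|^2(1-|b|^2)+2\Re\big[\kappa(1-\bar ab)\big]\,,
\]
and $\kappa(1-\bar ab)=|\kappa|\,|1-\bar ab|\ge|\kappa|\,|a-b|$. This gives the first inequality. Next:
\[
\frac{a-c}{1-\bar wc}=\frac{\kappa\,(a-b)}{(1-\bar wa)+\kappa\,(1-\bar wb)}\,.
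\]
So the second inequality holds as soon as $\kappa\,(1-\bar wb)(1-w\bar a)$ has a non-negative real part. With $\tau(z)=(w-z)/(1-\bar wz)$, this number is a positive multiple of:
\[
\frac{(1-|w|^2)(1-a\bar b)}{(1-\bar wa)(1-w\bar b)}=1-\tau(a)\overline{\tau(b)}\,,
\]
and $|\tau(a)|,|\tau(b)|\le1$.
\end{proof}

Only the argument of $\kappa$ is prescribed in this lemma. That is why it can be applied to boundary values of analytic functions.

\begin{proposition}\label{approx}
Let $\phi\ne\psi$ be symbols with $\limsup_{|w|\to1}\Delta_w(\phi,\psi)<\eps$. Then there is a non-extreme symbol $\chi$ with $\Delta(\phi,\chi)\le\eps$.
\end{proposition}

\begin{proof}
Since $\phi-\psi$ is a non-zero element of $H^\infty$, we have $\log|\phi-\psi|\in L^1(m)$. In particular $\phi\ne\psi$ a.e., and $\theta=\arg(1-\phi\bar\psi)\in(-\pi/2,\pi/2)$ is defined a.e. on $\T$. Let:
\[
K(z)=\exp\Big(i\int_\T\frac{\zeta+z}{\zeta-z}\,\theta(\zeta)\,dm(\zeta)\Big)\,.
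\]
Then $\Re K>0$ on $\D$. Almost everywhere on $\T$, $K$ is a positive multiple of $1-\phi\bar\psi$. The function $-\log|K|$ is the conjugate function of $\theta$, so it belongs to $L^2(m)$.

For $t>0$, set:
\[
\chi_t=\frac{\phi+tK\psi}{1+tK}=\phi+\frac{tK}{1+tK}\,(\psi-\phi)\,.
\]
This function is analytic and bounded, because $|tK/(1+tK)|\le1$. We apply Lemma~\ref{geodesic} on $\T$, with $a=\phi$, $b=\psi$ and $\kappa=tK$. The first inequality shows that $|\chi_t|<1$ a.e. and that $\log(1-|\chi_t|^2)$ is integrable. So $\chi_t$ is a non-extreme symbol. The second one gives $\Delta_w(\phi,\chi_t)\le\Delta_w(\phi,\psi)$ for all $w$.

Choose $r<1$ such that $\Delta_w(\phi,\psi)\le\eps$ for $|w|>r$. For $|w|\le r$ we have $\Delta_w(\phi,\chi_t)\le(1-r)^{-2}\|\chi_t-\phi\|_2$, which tends to $0$ with $t$, by dominated convergence. We take $\chi=\chi_t$, with $t$ small enough.
\end{proof}

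\subsection{End of the proof of Theorem~\ref{main}}\label{sec:end}

$1)\Rightarrow2)$. Suppose that $\zeta\in E(\phi)$. Consider the set of those $C_\psi$ for which $\psi$ has the same value and the same angular derivative as $\phi$ at $\zeta$. By (F2) it is open and closed, for the norm as well as for the essential norm. It contains $C_\phi$ but not $C_0$, so $C_\phi\notin\KK$. Thus $1)$ implies $E(\phi)=\emptyset$, and $C_\phi$ is compact on $\B$ by (F1). Moreover $\KK$ is connected and has more than one point, so none of its points is isolated.

$2)\Rightarrow3)$ is clear, and $3)\Rightarrow4)$ follows from (F1) and \eqref{trivial}.

$4)\Rightarrow5)$. Proposition~\ref{approx} gives non-extreme symbols $\chi_n$ with $\Delta(\phi,\chi_n)\to0$. Then $\chi_n(0)\to\phi(0)$, and $\|C_{\chi_n}-C_\phi\|\to0$ by Proposition~\ref{testing}. The symbols $\chi_n$ may have finite angular derivatives. But $E(\phi)=\emptyset$, so Theorem~\ref{distance}~$a)$, applied to $\chi_n$, gives:
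\[
d(\chi_n)\le\|C_{\chi_n}-C_\phi\|\longrightarrow0\,.
\]
Theorem~\ref{distance}~$b)$ now provides non-extreme symbols $\phi_n$ with $E(\phi_n)=\emptyset$ and $\|C_{\phi_n}-C_{\chi_n}\|\to0$.

$5)\Rightarrow1)$. By Theorem~\ref{paths}, with $\psi=0$ and $U=\emptyset$, a path joins $C_{\phi_n}$ to $C_0$. So $C_{\phi_n}\in\KK$, and $\KK$ is closed.

The last assertion of the theorem follows from (F1) and the same case of Theorem~\ref{paths}. \qed
\medskip

\noindent{\bf Remark.} The proof shows that $\KK$ is the closure of the path component of $C_0$. It does not decide whether every operator of $\KK$ with an extreme symbol can be reached by a path.

\section{Tests and examples}\label{sec:examples}

\subsection{Two tests for extreme symbols}

For an extreme symbol, condition $4)$ of Theorem~\ref{main} involves an auxiliary symbol $\psi$. The two tests below involve only $\phi$. The first one shows that the gap between non-extremality and membership in $\KK$ is narrow. Its second part is a variant of the isolation arguments of \cite{Berkson} and \cite{SS}. For $\eps\ge0$, let:
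\[
L_\eps(\phi)=\int_\D\Big[\big(\|k_w\circ\phi\|_2-\eps\big)^+\Big]^2\,\frac{dA(w)}{1-|w|^2}\,.
\]

\begin{proposition}
Assume that $C_\phi$ is compact on $\B$. If $L_0(\phi)<\infty$, then $C_\phi\in\KK$. If $C_\phi\in\KK$, then $L_\eps(\phi)<\infty$ for every $\eps>0$.
\end{proposition}

\begin{proof}
By Fubini's theorem, $L_0(\phi)=\int_\T\sum_{n\ge0}|\phi|^{2n}/(n+1)\,dm$. This is finite exactly when $\phi$ is non-extreme, and the first assertion follows.

If $C_\phi\in\KK$, there is $\psi\ne\phi$ with $\Delta(\phi,\psi)\le\eps$. For $a\ne b$ in $\overline\D$, the larger of $|1-\bar wa|$ and $|1-\bar wb|$ is at least $\max(|w-a|,|a-b|/2)$. Hence:
\[
\int_\D\min\big(|k_w(a)|,|k_w(b)|\big)^2\,\frac{dA(w)}{1-|w|^2}\le1+2\log\frac4{|a-b|}\,.
\]
By \eqref{minimum} with $O=\T$, we get $L_\eps(\phi)\le1+2\int_\T\log(4/|\phi-\psi|)\,dm<\infty$.
\end{proof}

For the second test, let $\Sigma(\phi)$ be the smallest closed subset of $\T$ which carries all the measures $\sigma^s_{\phi,\alpha}$. It is empty if and only if $C_\phi$ is compact on $H^2$ (\cite{CM}).

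\begin{proposition}
If $C_\phi$ is compact on $\B$ and $\log(1-|\phi|)$ is integrable on an open set $U\supseteq\Sigma(\phi)$, then a path joins $C_\phi$ to $C_0$.
\end{proposition}

\begin{proof}
By \cite{SS} and Theorem~\ref{main}, we may assume that $\Sigma(\phi)\ne\emptyset$ and $U\ne\T$. Let $V\supseteq\T\setminus U$ be a finite union of open arcs with disjoint closures, such that $\overline V\cap\Sigma(\phi)=\emptyset$.

There are a finite Blaschke product $b$ and an open arc $J_0$ with $b^{-1}(J_0)=V$. Indeed, transfer $V$ to a union of bounded intervals $(x_j,y_j)$ of the real line. The function $\prod_j(z-y_j)/(z-x_j)$ maps the upper half-plane into itself, is real on the line, and is negative exactly on these intervals.

Let $Y=b(\T\setminus U)$, a compact subset of $J_0$. Set $\omega=1$ on $Y$, and $\omega(\xi)=\min_{b(\zeta)=\xi}(1-|\phi(\zeta)|)$ elsewhere. Then $\log\omega\in L^1(m)$. Take an open arc $J$ with good endpoints such that $Y\subseteq J\subseteq J_0$, and let $G=G_J\circ b$. For $0<\delta\le1/4$, the function $\delta G$ is $(1-|\phi|)$-damping. Its main part $\delta\,\ind_{b^{-1}(J)}G$ vanishes outside $V$ and has a positive lower bound on $\T\setminus U$.

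By Lemma~\ref{damping}, $\psi_\delta=\phi\,(1-\delta G)$ is non-extreme and $E(\psi_\delta)=\emptyset$. So a path joins $C_{\psi_{1/4}}$ to $C_0$, and it suffices to check that $\delta\mapsto C_{\psi_\delta}$ is continuous on $[0,1/4]$. At $\delta>0$ this follows from Lemma~\ref{local}~$b)$, since $|\psi_{\delta'}-\psi_\delta|\le\delta^{-1}|\delta'-\delta|\,(1-|\psi_\delta|)$ by \eqref{boundary}. At $0$, \eqref{Delta} and \eqref{boundary} give:
\[
\Delta_w(\phi,\psi_\delta)\le\min\Big(\|\ind_V\,k_w\circ\phi\|_2+2\delta\,\|C_\phi\|\,,\ \frac{\delta}{(1-|w|)^2}\Big)\,.
\]
By Lemma~\ref{cluster}, $\|\ind_V\,k_w\circ\phi\|_2\to0$ as $|w|\to1$. Hence $\Delta(\phi,\psi_\delta)\to0$ as $\delta\to0$, and Proposition~\ref{testing} concludes.
\end{proof}

\subsection{Two examples}

1) Let $u$ be any symbol and $\phi=(1+u)/2$. Then $1-|\phi|^2\ge|1-u|^2/4$, so $\phi$ is non-extreme. We have $\sigma_{\phi,1}=m+2\sigma_{u,1}$, and the other measures $\sigma_{\phi,\alpha}$ are absolutely continuous. So $C_\phi$ is compact on $H^2$ if and only if $\sigma_{u,1}$ is absolutely continuous, and $C_\phi\in\KK$ if and only if $\sigma_{u,1}$ has no atom. For inner $u$ we recover the examples of \cite{GGNS}.
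\smallskip

2) Let $\chi$ be any non-extreme symbol. Let $u$ be an inner function with $u(0)=0$ and $E(u)=\emptyset$ (see \cite[Chapter~10]{Shapiro}), and set $\phi=\chi\circ u$. Since $u$ preserves $m$, the symbol $\phi$ is non-extreme. The operator $C_\phi=C_uC_\chi$ is compact on $\B$, so a path joins it to $C_0$. On the other hand, $C_u$ is an isometry of $H^2$, so:
\[
C_\phi^\ast C_\phi=C_\chi^\ast C_\chi\,.
\]
Thus $C_\phi$ and $C_\chi$ have the same approximation numbers on $H^2$, even when $C_\chi\notin\KK$, as for $\chi(z)=(1+z)/2$. For non-extreme symbols, membership in $\KK$ therefore cannot be read from the approximation numbers on $H^2$. It is decided by those on $\B$: it holds exactly when they tend to $0$.

\begin{thebibliography}{99}

\bibitem{Berkson} E.~Berkson, Composition operators isolated in the uniform operator topology, Proc. Amer. Math. Soc. 81 (1981), 230--232.

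\bibitem{Bourdon} P.~S.~Bourdon, Components of linear-fractional composition operators, J. Math. Anal. Appl. 279 (2003), 228--245.

\bibitem{CCKP} B.~R.~Choe, K.~Choi, H.~Koo, I.~Park, Compact difference of composition operators on the Hardy spaces, Trans. Amer. Math. Soc. Ser.~B 9 (2022), 733--756.

\bibitem{CCKP2} B.~R.~Choe, K.~Choi, H.~Koo, I.~Park, Linear connection between composition operators on the Hardy space, J. Math. Anal. Appl. 515 (2022).

\bibitem{CM} J.~A.~Cima, A.~L.~Matheson, Essential norms of composition operators and Aleksandrov measures, Pacific J. Math. 179 (1997), 59--64.

\bibitem{CMR} J.~A.~Cima, A.~L.~Matheson, W.~T.~Ross, The Cauchy transform, Mathematical Surveys and Monographs 125, American Mathematical Society, Providence, RI (2006).

\bibitem{Duren} P.~L.~Duren, Theory of $H^p$ spaces, Academic Press, New York (1970).

\bibitem{GGNS} E.~A.~Gallardo-Guti\'errez, M.~J.~Gonz\'alez, P.~J.~Nieminen, E.~Saksman, On the connected component of compact composition operators on the Hardy space, Adv. Math. 219 (2008), 986--1001; arXiv:0706.2664.

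\bibitem{Garnett} J.~B.~Garnett, Bounded analytic functions, Graduate Texts in Mathematics 236, Springer, New York (2007).

\bibitem{KM} T.~Kriete, J.~Moorhouse, Linear relations in the Calkin algebra for composition operators, Trans. Amer. Math. Soc. 359 (2007), 2915--2944.

\bibitem{LLQR} P.~Lef\`evre, D.~Li, H.~Queff\'elec, L.~Rodr\'{\i}guez-Piazza, Comparison of singular numbers of composition operators on different Hilbert spaces of analytic functions, J. Funct. Anal. 280 (2021); arXiv:2001.07482.

\bibitem{LS} S.~Li, Y.~Shi, Joint Nevanlinna counting and essential norms for differences of composition operators on Hardy spaces, arXiv:2612.11513 (2026).

\bibitem{MacCluer} B.~D.~MacCluer, Components in the space of composition operators, Integral Equations Operator Theory 12 (1989), 725--738.

\bibitem{MS} B.~D.~MacCluer, J.~H.~Shapiro, Angular derivatives and compact composition operators on the Hardy and Bergman spaces, Canad. J. Math. 38 (1986), 878--906.

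\bibitem{MT} J.~Moorhouse, C.~Toews, Differences of composition operators, Contemp. Math. 321 (2003), 207--213.

\bibitem{Shapiro} J.~H.~Shapiro, Composition operators and classical function theory, Universitext, Springer-Verlag, New York (1993).

\bibitem{SS} J.~H.~Shapiro, C.~Sundberg, Isolation amongst the composition operators, Pacific J. Math. 145 (1990), 117--152.

\end{thebibliography}
\end{document}
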